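\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\average}[1]{\left\langle#1\right\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Phiex}{\Phi_{\mathrm{ex}}}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bold Feynman diagrams cannot be resummed to the self-energy of the strongly coupled Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bold diagrammatic expansion expresses the self-energy of a many-body system as a series in its interacting Green's function. Kozik, Ferrero, and Georges found numerically that this series can give the wrong answer for the half-filled Hubbard model. We prove that it fails on every finite bipartite lattice once the interaction exceeds an explicit multiple of the hopping and the temperature, with constants independent of the lattice. Evaluated at the exact Green's function, the series does not converge to the exact self-energy, uniformly in frequency. It cannot be made to do so by Abel summation, Borel summation, or any other analytic continuation along the real coupling axis. The bare series, in contrast, can always be continued to the exact answer. The same holds for the symmetric Anderson impurity model and for the attractive Hubbard model at any uniform density. The obstruction is a sign: the Luttinger-Ward functional obtained from bold diagrams is never positive, whereas its exact value at strong coupling is positive and extensive.
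\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}

\section{Introduction}\label{sec:intro}

Most Green's function methods for interacting electrons start from the bold, or skeleton, expansion
\begin{equation}\label{eqn:boldIntro}
\Sigma=\sum_{k\ge1}U^k\,\Sigma^{(k)}[G]
\end{equation}
of Luttinger and Ward~\cite{LW}. Here $U$ is the coupling constant, $G$ is the interacting Green's function, and $\Sigma$ is the self-energy. The coefficient $\Sigma^{(k)}[G]$ is the sum of the two-particle irreducible diagrams of order $k$. Self-consistent perturbation theory truncates this series, and bold diagrammatic Monte Carlo methods try to sum it. The same diagrams define the Luttinger-Ward (LW) functional $\Phi[G]$, whose derivative is $\Sigma$.

As an identity of formal power series, Eq.~\eqref{eqn:boldIntro} is a theorem. Lin and Lindsey~\cite{LL1} gave a complete combinatorial proof for Gibbs measures and explained that it applies to fermions as well. For Gibbs measures they also constructed the LW functional by convex duality and identified the bold series with its asymptotic expansion~\cite{LL2}. A principal motivation for their work was the fermionic problem, where no such convexity is available. There Kozik, Ferrero, and Georges~\cite{KFG} had computed the first several orders of Eq.~\eqref{eqn:boldIntro} for the Hubbard atom, the Anderson impurity model, and the two-dimensional Hubbard model. At half filling and strong coupling, the partial sums appeared to settle on a function different from $\Sigma$.

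Finitely many orders cannot decide whether a series is wrong, and they say even less about whether resummation could repair it. To our knowledge the failure at half filling has not been proved, even for a single atom. The difficulty is that the sum of the bold series solves a nonlinear inverse problem in infinitely many variables. That problem has no small parameter in the regime of interest, and its solution need not correspond to any Hamiltonian.

\subsection{Contributions}

We prove that Eq.~\eqref{eqn:boldIntro} is false at strong coupling, without solving the inverse problem. Consider a half-filled Hubbard or Anderson model on a finite bipartite graph at inverse temperature $\beta$. Let $w$ be the largest Euclidean norm of the hopping amplitudes leaving an interacting site. Our main result, Theorem~\ref{thm:main}, states that if
\begin{equation}\label{eqn:threshold}
|U|>32\,w+9/\beta,
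\end{equation}
then the bold series at the exact $G$ is not summable to the exact $\Sigma$. Summability is meant in the wide sense of Definition~\ref{def:summable}, which includes ordinary, Abel, and Borel summation. An analogous statement holds for the attractive Hubbard model at any uniform density, on a graph that need not be bipartite. For the Hubbard atom, $\beta|U|\ge7.3$ suffices.

The proof compares two inequalities. First, along the analytic continuation of the bold series, the LW functional is a non-increasing function of the coupling strength. It therefore stays non-positive (Theorem~\ref{thm:sign}). This is because the absence of a sign problem depends only on the symmetries of the bare propagator, and so it persists when that propagator becomes unphysical. Second, the value that the LW functional must take to reproduce the exact free energy is close to $\beta|U|/4$ per site at half filling and strong coupling (Theorem~\ref{thm:half} gives the lower bound that we need).

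The failure is caused by dressing the propagator. In the same models the bare series is summable to the exact self-energy at every coupling (Proposition~\ref{prop:bare}). Nor is the failure confined to insulators, since Eq.~\eqref{eqn:threshold} covers an impurity in a metallic bath at arbitrarily low temperature (Corollary~\ref{cor:bath}).

\subsection{Related works}

The closest work is~\cite{KFG}. Earlier, Hofstetter and Kehrein~\cite{HK} argued from numerically computed spectra that the skeleton expansion breaks down for an Anderson impurity with a narrow band. Wrong branches have been obtained in closed form for toy models without time dependence~\cite{RW,Stan}. In the Hubbard problem they have been linked to divergences of the irreducible vertex~\cite{Schaefer,Gunnarsson}. Whether they can be avoided by restricting to physical propagators is discussed in~\cite{Eder,Tarantino}, and their consequences for self-consistent calculations are examined in~\cite{VanHoucke,Gievers}.

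Several of our tools are standard. The functional of section~\ref{sec:functional} is a form of the Legendre construction of $\Phi$; see~\cite{Potthoff}. Along the path that we follow, it is essentially the partition function of the shifted action of Rossi, Werner, Prokof'ev, and Svistunov~\cite{RWPS}, who used it to give a sufficient condition for self-consistent schemes to be correct. The positivity of the determinant expansion is familiar from quantum Monte Carlo methods~\cite{Hirsch,RSL}. The new step is to turn this positivity into a constraint on the sum of the bold diagrams, and to show that the exact solution violates it.

\subsection{Perspectives}

Several questions remain open. We prove that the series has either no sum or a wrong sum, but we do not prove the convergence to a wrong sum that is suggested by~\cite{KFG}. Our lattices are finite. The constants do not depend on the volume, but we make no claim about a series whose coefficients are first taken to infinite volume. The constants are also far from optimal: on the square lattice with hopping $t$ we have $w=2t$, whereas the numerical failure is already visible at $U=8t$. Finally, the doped repulsive model has a sign problem and lies outside our argument.

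\subsection{Outline}

Section~\ref{sec:prelim} introduces the models, the determinant expansion, and the bold series. In section~\ref{sec:sign} we show that the bold series yields a non-positive LW functional. In section~\ref{sec:exact} we bound the exact value from below. Section~\ref{sec:failure} contains the main theorem and its consequences, and section~\ref{sec:dimer} treats the Hubbard dimer explicitly. A standard determinant bound is proved in Appendix~\ref{sec:appDet}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and models}

Let $V$ be a finite set of sites, $\Lambda\subset V$ a set of $N\ge1$ interacting sites, and $B=V\setminus\Lambda$ the bath. For a real symmetric matrix $h$ and numbers $U\ne0$ and $\alpha\in(0,1)$, consider the fermionic Hamiltonian
\begin{equation}\label{eqn:H}
H=\sum_{\sigma=\up,\dn}\sum_{x,y\in V}h_{xy}\Big(c^\dagger_{x\sigma}c_{y\sigma}-\tfrac12\delta_{xy}\Big)
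+U\sum_{x\in\Lambda}(n_{x\up}-\alpha)(n_{x\dn}-\alpha).
\end{equation}
We write $Z=\Tr\,e^{-\beta H}$ and denote the Gibbs state by $\average{\,\cdot\,}$. The partition function at $U=0$ is $Z_0$, and that of the bath alone is $Z_B$, with $Z_B=1$ if $B$ is empty. The hopping scale is
\[
w=\max_{x\in\Lambda}\Big(\sum_{y\ne x}h_{xy}^2\Big)^{1/2}.
\]
We study two classes of models.

\medskip
\noindent\textbf{(H)} \emph{Half-filled bipartite models.} Here $\alpha=\frac12$, and there are signs $\epsilon_x=\pm1$ such that $h_{xy}=0$ whenever $\epsilon_x=\epsilon_y$. The sign of $U$ is arbitrary. The case $\Lambda=V$ is the Hubbard model, and the case $N=1$ is the symmetric Anderson impurity model.

\medskip
\noindent\textbf{(A)} \emph{Attractive models with uniform density.} Here $U<0$ and $\Lambda=V$. The diagonal of $h$ is constant, and $\average{n_{x\sigma}}=\alpha$ for every $x$.

\medskip
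\noindent A change of $\alpha$ can be absorbed into the diagonal of $h$ and an additive constant. Hence class (A) contains every finite translation-invariant attractive Hubbard model with real hopping, at any chemical potential. In class (H), the symmetry $c_{x\sigma}\mapsto\epsilon_xc^\dagger_{x\sigma}$ gives $\average{n_{x\sigma}}=\frac12$. In both classes, then, $\alpha$ is the density per spin, and its only role in Eq.~\eqref{eqn:H} is to remove the Hartree term from the self-energy.

The letter $\nu$ always denotes a Matsubara frequency, $\nu\in\frac\pi\beta(2\mathbb Z+1)$. The Green's function is the sequence of $N\times N$ matrices
\[
G_{xy}(\nu)=-\int_0^\beta e^{i\nu\tau}\average{e^{\tau H}c_{x\up}e^{-\tau H}c^\dagger_{y\up}}\ud\tau,\qquad x,y\in\Lambda .
\]
Each $G(\nu)$ is invertible because its imaginary part is definite; see Eq.~\eqref{eqn:resolvent}. The bare propagator $G^0(\nu)$ is the $\Lambda\times\Lambda$ block of $(i\nu-h)^{-1}$, and the self-energy is
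\[
\Sigma=(G^0)^{-1}-G^{-1}.
\]

Products and inverses of sequences are taken frequency by frequency. Let $\mc X$ be the complex Banach space of bounded sequences of $N\times N$ matrices, with norm $\norm S_\infty=\sup_\nu\norm{S(\nu)}$. A \emph{propagator} is a sequence of the form
\[
g(\nu)=\frac1{i\nu}+r(\nu),\qquad \norm r_1:=\frac1\beta\sum_\nu\norm{r(\nu)}<\infty .
\]
Propagators form an affine Banach space $\mc A$, and each satisfies $\sum_\nu\norm{g(\nu)}^2<\infty$. We do not require a propagator to have a spectral representation.

Define
\[
(\mc CF)(\nu)=\overline{F(-\nu)},\qquad (\mc PF)(\nu)=-\epsilon F(-\nu)^T\epsilon ,
\]
where $\epsilon=\mr{diag}(\epsilon_x)_{x\in\Lambda}$ and $\mc P$ is used only in class (H). We call $F$ \emph{admissible} if $\mc CF=F$ and, in class (H), also $\mc PF=F$. The bare propagator $G^0$ is admissible.

\subsection{The determinant expansion}

Let $g=1/(i\nu)+r$ be a propagator, and put $\hat r(\tau)=\beta^{-1}\sum_\nu e^{-i\nu\tau}r(\nu)$. For points $z_j=(x_j,\tau_j)\in\Lambda\times[0,\beta)$ with distinct times, define the $n\times n$ matrix
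\begin{equation}\label{eqn:kernel}
(K_g)_{jk}=\hat r_{x_jx_k}(\tau_j-\tau_k)+
\begin{cases}
-\frac12\,\mr{sgn}(\tau_j-\tau_k)\,\delta_{x_jx_k},& j\ne k,\\
\frac12-\alpha,& j=k.
\end{cases}
\end{equation}
With $\int\ud z=\sum_{x\in\Lambda}\int_0^\beta\ud\tau$, set
\begin{equation}\label{eqn:calZ}
\mc Z(g,u)=\sum_{n\ge0}\frac{(-u)^n}{n!}\int(\det K_g)^2\ud z_1\cdots\ud z_n .
\end{equation}
The following bound is of a well-known type (compare~\cite{PS}). We prove it in Appendix~\ref{sec:appDet}.

\begin{lemma}\label{lem:entire}
The function $\mc Z$ is holomorphic on $\mc A\times\CC$. If $g=1/(i\nu)+r_1+r_2$ and $r_2$ is supported on $m$ frequencies, then
\begin{equation}\label{eqn:growth}
|\mc Z(g,u)|\le\max(1,\norm{r_2}_1)^{2mN}\exp\Big(16\beta N|u|\big(1+\norm{r_1}_1^{1/2}\big)^4\Big).
\end{equation}
\end{lemma}

The derivative of $\mc Z$ in $g$ is a bounded linear functional of a summable sequence. Thus there is a holomorphic map $\mc M:\mc A\times\CC\to\mc X$ such that
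\begin{equation}\label{eqn:M}
\partial_g\mc Z(g,u)[r]=-2\sum_\nu\Tr\big[\mc M(g,u)(\nu)\,r(\nu)\big].
\end{equation}
Wherever $\mc Z\ne0$, define
\begin{equation}\label{eqn:calG}
\mc G(g,u)=g+g\,\frac{\mc M(g,u)}{\mc Z(g,u)}\,g\ \in\mc A .
\end{equation}
For any Hamiltonian of the form~\eqref{eqn:H}, the Dyson series and Wick's theorem give
\begin{equation}\label{eqn:wick}
Z/Z_0=\mc Z(G^0,U),\qquad G=\mc G(G^0,U).
\end{equation}
The first identity is the usual interaction expansion~\cite{RSL}, with one determinant for each spin. In the expansion of $ZG$, one determinant is bordered by an additional row and column. Expanding along them produces the cofactors of $K_g$, which also appear when Eq.~\eqref{eqn:calZ} is differentiated. This gives the second identity.

We have $K_{\mc Cg}=\overline{K_g}$. In class (H) we also have $K_{\mc Pg}=-EK_g^TE$, where $E=\mr{diag}(\epsilon_{x_j})$. Consequently $\mc Z(\mc Cg,\bar u)=\overline{\mc Z(g,u)}$ and $\mc Z(\mc Pg,u)=\mc Z(g,u)$, and by differentiation
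\begin{equation}\label{eqn:equivariance}
\mc M(\mc Cg,\bar u)=\mc C\mc M(g,u),\qquad \mc M(\mc Pg,u)=\mc P\mc M(g,u).
\end{equation}
In particular the exact $G$ is admissible.

\begin{lemma}[Positivity]\label{lem:positive}
In either class, for every admissible propagator $g$, all Taylor coefficients of $\lambda\mapsto\mc Z(g,\lambda U)$ are nonnegative. Hence for $\lambda\ge0$,
\[
\mc Z(g,\lambda U)\ge1,\qquad U\,\partial_u\mc Z(g,\lambda U)\ge0 .
\]
\end{lemma}
\begin{proof}
The matrix $K_g$ is real, so $(\det K_g)^2\ge0$. In class (A) we have $(-U)^n>0$. In class (H) the matrix $EK_g$ is antisymmetric, so only even $n$ contribute.
\end{proof}

\subsection{The bold series}

Fix an admissible propagator $G$ that is invertible at every frequency. Let $\mc U\subset\mc X$ be the open set of those $S$ for which $I+G(\nu)S(\nu)$ is invertible for all $\nu$. For $S\in\mc U$ put
\[
g_S=(G^{-1}+S)^{-1}=G-GS(I+GS)^{-1}G .
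\]
The map $S\mapsto g_S$ is holomorphic from $\mc U$ to $\mc A$. A trial self-energy $S$ reproduces $G$ at coupling $u$ if $\mc G(g_S,u)=G$. Since $g_S(S+SGS)g_S=G-g_S$, this condition is equivalent, where $\mc Z\neq0$, to the Dyson equation
\begin{equation}\label{eqn:dyson}
\mc M(g_S,u)=\mc Z(g_S,u)\,(S+SGS).
\end{equation}
At $u=0$ we have $\mc M=0$ and $\mc Z=1$. The implicit function theorem therefore gives a unique small solution
\begin{equation}\label{eqn:germ}
S=\sum_{k\ge1}u^k\,\Sigma^{(k)}[G]
\end{equation}
for small $|u|$. It is holomorphic in $u$ and in $G$. By uniqueness and Eq.~\eqref{eqn:equivariance}, it is admissible for real $u$.

The coefficient $\Sigma^{(k)}[G]$ is the sum of the skeleton diagrams of order $k$. Indeed, the formal bold expansion theorem~\cite{LW,LL1} expresses $g^{-1}-\mc G(g,u)^{-1}$ as the skeleton series in $\mc G(g,u)$, and substituting $g=g_S$ gives Eq.~\eqref{eqn:germ}. We need no other property of the diagrams.

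\begin{definition}\label{def:summable}
Let $\sum_k\lambda^kS_k$ be a power series in $\mc X$ with positive radius of convergence. It is \emph{continuable} if it extends to a holomorphic function $S(\lambda)$, with values in $\mc X$, on a connected complex neighborhood of $[0,1)$. The series $\sum_kS_k$ is \emph{summable to} $S_*$ if in addition $\norm{S(\lambda)-S_*}_\infty\to0$ as $\lambda\up1$.
\end{definition}

\begin{remark}\label{rem:methods}
By Abel's theorem, a series that converges to $S_*$ uniformly in $\nu$ is summable to $S_*$. Convergence in $L^1(0,\beta)$ in imaginary time is a special case. Ces\`aro and Abel summation in $\mc X$ are included as well. So is Borel summation: if $b(t)=\sum_kS_kt^k/k!$ and $\int_0^\infty e^{-t}b(t)\ud t$ converges to $S_*$, then $\lambda^{-1}\int_0^\infty e^{-t/\lambda}b(t)\ud t$ supplies the continuation on $\mr{Re}\,\lambda^{-1}>1$. Conformal mappings and Pad\'e approximants are included whenever they converge uniformly on a complex neighborhood of $[0,1]$.
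\end{remark}

\section{The sign of the bold sum}\label{sec:sign}

\subsection{A stationary functional}\label{sec:functional}

Since $GS$ is square summable, the regularized determinant
\[
{\det}_2(I+GS)=\prod_\nu\det\big(I+G(\nu)S(\nu)\big)\,e^{-\Tr[G(\nu)S(\nu)]}
\]
is an entire function of $S\in\mc X$. It is real for admissible $S$, because the factors at $\nu$ and $-\nu$ are complex conjugates. For $S\in\mc U$ define
\begin{equation}\label{eqn:D}
\mc D(S,u)=\mc Z(g_S,u)\,{\det}_2(I+GS)^2 .
\end{equation}

\begin{lemma}\label{lem:stationary}
If $S\in\mc U$ solves Eq.~\eqref{eqn:dyson} and $\mc Z(g_S,u)\ne0$, then $\partial_S\mc D(S,u)=0$.
\end{lemma}
\begin{proof}
The derivative of $g_S$ in the direction $\eta\in\mc X$ is $-g_S\eta g_S$. By Eqs.~\eqref{eqn:M} and~\eqref{eqn:calG}, the logarithmic derivative of the first factor of $\mc D$ is $2\sum_\nu\Tr[(\mc G(g_S,u)-g_S)\eta]$. That of the second factor is $2\sum_\nu\Tr[(g_S-G)\eta]$. Their sum vanishes when $\mc G(g_S,u)=G$.
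\end{proof}

The stationary value of $-\log\mc D$ is the LW functional. To see this, let $G$ and $\Sigma$ be the exact quantities of a model~\eqref{eqn:H}. Then $\Sigma$ is bounded (see Eq.~\eqref{eqn:feshbach}) and $g_\Sigma=G^0$. Define
\begin{equation}\label{eqn:Phiex}
\Phiex=-\log\mc D(\Sigma,U).
\end{equation}
By Eq.~\eqref{eqn:wick} this can be rewritten as
\[
-\log\frac Z{Z_0}=2\sum_\nu\Big(\log\big|\det\big(G(G^0)^{-1}\big)\big|-\mr{Re}\,\Tr[G\Sigma]\Big)+\Phiex ,
\]
which is the LW formula for the free energy. The factor $2$ counts the spins. Thus $\Phiex$ is the value that $\Phi[G]$ must have if that formula is to be exact.

\subsection{A motivating example}\label{sec:atom}

The half-filled Hubbard atom has $V=\Lambda$, $N=1$, and $h=0$. Put $a=|U|/2$ and $y=\beta a/2$. Then
\[
Z/Z_0=\cosh y,\qquad G(\nu)=\frac{-i\nu}{\nu^2+a^2},\qquad \Sigma(\nu)=\frac{a^2}{i\nu}.
\]
We shall repeatedly use the identities
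\begin{equation}\label{eqn:product}
\prod_{\nu>0}\Big(1+\frac{\omega^2}{\nu^2}\Big)=\cosh\frac{\beta\omega}2,\qquad
\sum_\nu\frac{\omega}{\nu^2+\omega^2}=\frac\beta2\tanh\frac{\beta\omega}2 .
\end{equation}
They give ${\det}_2(1+G\Sigma)=e^{y\tanh y}/\cosh^2y$, so
\begin{equation}\label{eqn:atom}
\Phiex=3\log\cosh y-2y\tanh y .
\end{equation}
For small $y$ this is $-y^2/2+O(y^4)$, in agreement with the second-order diagram. For large $y$ it behaves like $y-3\log2$. More precisely, it is increasing wherever $\sinh2y>4y$, and it exceeds $0.007$ at $y=1.825$. Hence $\Phiex>0$ for $\beta|U|\ge7.3$. We now show that bold diagrams cannot produce a positive value.

\subsection{Monotonicity along the bold series}

\begin{theorem}[Sign of the bold sum]\label{thm:sign}
In either class, let $G$ be an admissible propagator that is invertible at every frequency. Suppose that $\sum_k\lambda^kU^k\Sigma^{(k)}[G]$ is continuable, with continuation $S(\lambda)$. Then $\mc D(S(\lambda),\lambda U)$ extends to a continuous non-decreasing function on $[0,1)$ that equals $1$ at $\lambda=0$.

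Consequently, if $S(\lambda_j)\to S_*\in\mc U$ for some sequence $\lambda_j\up1$, then
\[
\mc G(g_{S_*},U)=G\qquad\text{and}\qquad-\log\mc D(S_*,U)\le0 .
\]
\end{theorem}

\begin{proof}
Let $\mc O$ be the domain of the continuation. The functions $S(\lambda)-\mc CS(\lambda)$ and, in class (H), $S(\lambda)-\mc PS(\lambda)$ are real analytic on $[0,1)$ and vanish near $0$. Hence $S(\lambda)$ is admissible for all $\lambda\in[0,1)$.

The path may leave $\mc U$, so let $\mc E=\{\lambda\in\mc O:S(\lambda)\notin\mc U\}$. On a compact subset of $\mc O$, we have $\norm{G(\nu)S(\lambda)(\nu)}\le\frac12$ for all $\nu$ outside a fixed finite set. For each $\nu$ in that set, $\det(I+G(\nu)S(\lambda)(\nu))$ is holomorphic in $\lambda$ and equals $1$ at $\lambda=0$. Thus $\mc E$ has no accumulation point in $\mc O$, and $\mc O\setminus\mc E$ is connected. On $\mc O\setminus\mc E$ define the holomorphic functions
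\[
g(\lambda)=g_{S(\lambda)},\qquad d(\lambda)=\mc D(S(\lambda),\lambda U).
\]
Eq.~\eqref{eqn:dyson} holds for $(S(\lambda),\lambda U)$ near $\lambda=0$, and therefore on all of $\mc O\setminus\mc E$.

Let $\lambda\in[0,1)\setminus\mc E$. Then $g(\lambda)$ is admissible, so Lemma~\ref{lem:positive} gives $\mc Z(g(\lambda),\lambda U)\ge1$ and $d(\lambda)\ge0$. By Lemma~\ref{lem:stationary}, the variation of $S(\lambda)$ does not contribute to $d'(\lambda)$. Using Lemma~\ref{lem:positive} once more, we obtain
\begin{equation}\label{eqn:monotone}
d'(\lambda)=U\,\partial_u\mc Z(g(\lambda),\lambda U)\;{\det}_2\big(I+GS(\lambda)\big)^2\ge0 .
\end{equation}

It remains to cross a point $\lambda_0\in\mc E\cap(0,1)$. Near $\lambda_0$ write $g(\lambda)=1/(i\nu)+r_1+r_2$, where $r_2$ is supported on the finite set of frequencies above and $r_1$ on its complement. Then $\norm{r_1}_1$ is bounded and $r_2$ is meromorphic in $\lambda$. By Eq.~\eqref{eqn:growth}, $d$ has at most a pole at $\lambda_0$. If it had a pole, then, being nonnegative on the real axis, it would tend to $+\infty$ as $\lambda\dn\lambda_0$. This contradicts Eq.~\eqref{eqn:monotone} immediately to the right of $\lambda_0$. The singularity is therefore removable, and $d$ is non-decreasing on $[0,1)$ with $d(0)=1$.

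The last assertion follows by passing to the limit in $d(\lambda_j)\ge1$ and in Eq.~\eqref{eqn:dyson}, since $\mc U$ is open and $\mc Z(g_{S_*},U)\ge1$.
\end{proof}

\section{The exact value of the Luttinger-Ward functional}\label{sec:exact}

From now on, $G$ and $\Sigma$ are the exact quantities of a model of class (H) or (A). We put $a=|U|/2$ and $\gamma=\sqrt{\alpha(1-\alpha)}$.

\subsection{A formula for $\Phiex$}

Equip the odd operators on the Fock space with the inner product $(X,Y)=\average{X^\dagger Y+YX^\dagger}$, and denote the associated norm by $|X|$. The map $\mc LX=[X,H]$ is self-adjoint for this inner product. Writing $c_x=c_{x\up}$ and expanding in eigenvectors of $H$, one finds
\begin{equation}\label{eqn:resolvent}
G_{xy}(\nu)=\big(c_y,(i\nu-\mc L)^{-1}c_x\big),\qquad
\big(X,\tanh(\beta\mc L/2)\,Y\big)=\average{[Y,X^\dagger]} .
\end{equation}
Define $e_x=\gamma^{-1}(n_{x\dn}-\alpha)\,c_x$ for $x\in\Lambda$. Because $\average{n_{x\dn}}=\alpha$, the operators $c_x$ ($x\in V$) and $e_x$ ($x\in\Lambda$) form an orthonormal family. They satisfy
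\begin{equation}\label{eqn:eom}
\mc Lc_x=\sum_yh_{xy}c_y+U\gamma\,e_x,
\end{equation}
where the last term is absent for $x\in B$. Let $Q$ be the orthogonal projection onto the complement of all the $c_x$, and let $\wt{\mc L}$ be the compression of $\mc L$ to its range. The Schur complement formula gives
\begin{equation}\label{eqn:feshbach}
\Sigma_{xy}(\nu)=U^2\gamma^2\big(e_y,(i\nu-\wt{\mc L})^{-1}e_x\big),\qquad
\norm{\Sigma(\nu)}\le\frac{U^2\gamma^2}{|\nu|}.
\end{equation}

\begin{lemma}\label{lem:formula}
Let
\[
L=4\sum_{\nu>0}\log\big|\det\big(G(\nu)^{-1}/\nu\big)\big|,\qquad
E_{\mr{int}}=U\sum_{x\in\Lambda}\average{(n_{x\up}-\alpha)(n_{x\dn}-\alpha)} .
\]
Then $E_{\mr{int}}\ge-N|U|\gamma^2$, and
\begin{equation}\label{eqn:formula}
\Phiex=-\log\frac{Z}{4^NZ_B}+L+2\beta E_{\mr{int}} .
\end{equation}
\end{lemma}
\begin{proof}
The bound on $E_{\mr{int}}$ is the Cauchy-Schwarz inequality. Next, $Z_0=\det(2\cosh(\beta h/2))^2$, and the same formula holds for $Z_B$ with the bath block $h_B$. Since $\det(i\nu-h)=\det(i\nu-h_B)\det G^0(\nu)^{-1}$, Eq.~\eqref{eqn:product} gives
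\[
Z_0=4^NZ_B\prod_{\nu>0}\big|\det\big(G^0(\nu)^{-1}/\nu\big)\big|^4 .
\]
We have $I+G\Sigma=G(G^0)^{-1}$, and $G\Sigma=O(\nu^{-2})$ is summable. Substitution into Eq.~\eqref{eqn:Phiex} yields Eq.~\eqref{eqn:formula}, with $\sum_\nu\Tr[\Sigma G]$ in place of $\beta E_{\mr{int}}$.

These two quantities are equal by the Galitskii-Migdal identity. Indeed, Eq.~\eqref{eqn:eom} gives $(\Sigma G)_{xx}(\nu)=U\gamma\,(c_x,(i\nu-\mc L)^{-1}e_x)$. Pairing $\nu$ with $-\nu$ and using Eqs.~\eqref{eqn:product} and~\eqref{eqn:resolvent}, we get
\[
\sum_\nu(\Sigma G)_{xx}(\nu)=-\frac{\beta U\gamma}2\average{[e_x,c_x^\dagger]}=\beta U\average{(n_{x\up}-\alpha)(n_{x\dn}-\alpha)} .
\]
\end{proof}

Let $H_{\mr{hop}}$ be the part of $H$ containing the off-diagonal entries of $h$. The next estimate holds at every temperature and requires no information about magnetic order or Kondo screening.

\begin{lemma}\label{lem:commutator}
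For $x\in\Lambda$ we have $|[c_x,H_{\mr{hop}}]|\le w$ and $|[e_x,H_{\mr{hop}}]|\le(1+\gamma^{-1})\,w$.
\end{lemma}
\begin{proof}
Let $b_\sigma=\sum_{y\ne x}h_{xy}c_{y\sigma}$. The anticommutator of $b_\sigma$ with its adjoint is a scalar at most $w^2$. Since $[c_x,H_{\mr{hop}}]=b_\up$, the first bound follows. Moreover,
\[
\gamma\,[e_x,H_{\mr{hop}}]=(n_{x\dn}-\alpha)\,b_\up+Jc_x,\qquad J=c^\dagger_{x\dn}b_\dn-b^\dagger_\dn c_{x\dn}.
\]
Both $n_{x\dn}$ and $J$ commute with all spin-up operators, and $\norm J\le w$. Hence $|(n_{x\dn}-\alpha)b_\up|\le\gamma w$ and $|Jc_x|^2=\average{J^\dagger J}\le w^2$.
\end{proof}

\subsection{Half filling}

\begin{theorem}\label{thm:half}
In class (H),
\[
\frac{\Phiex}N\ge\beta\Big(\frac{|U|}4-8w\Big)-3\log2 .
\]
\end{theorem}
\begin{proof}
Here $\gamma=\frac12$, so $U^2\gamma^2=a^2$. Put $y=\beta a/2$. We estimate the three terms of Eq.~\eqref{eqn:formula}. The last is at least $-2Ny$, by Lemma~\ref{lem:formula}.

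For the first term, assign each bond that meets $\Lambda$ to one of its endpoints in $\Lambda$. For a given spin, the hopping terms assigned to one site form an operator of norm at most $w$. Removing all these bonds therefore changes $H$ by at most $2Nw$ in norm, and it leaves the bath and $N$ isolated atoms. Hence
\begin{equation}\label{eqn:Zbound}
\log\frac Z{4^NZ_B}\le N\log\cosh y+2\beta Nw .
\end{equation}

It remains to bound $L$. The commutator of $e_x$ with the interaction is a multiple of $c_x$, which $Q$ annihilates. Lemma~\ref{lem:commutator} thus gives $|\wt{\mc L}e_x|\le3w$. Fix $\nu>0$, and let $\Gamma$ be the compression of $(\nu^2+\wt{\mc L}^2)^{-1}$ to the span of the $e_x$. We have
\[
G(\nu)^{-1}=i\nu-h_{\Lambda\Lambda}-h_{\Lambda B}(i\nu-h_B)^{-1}h_{B\Lambda}-\Sigma(\nu).
\]
By Eq.~\eqref{eqn:feshbach}, this matrix equals $X+iY$ with $X,Y$ Hermitian and $Y\succeq\nu(I+a^2\Gamma)$. Since $|\det(X+iY)|=\det Y\,|\det(Y^{-1/2}XY^{-1/2}+i)|\ge\det Y$, it follows that
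\[
\log\big|\det\big(G(\nu)^{-1}/\nu\big)\big|\ge\log\det(I+a^2\Gamma).
\]
Let $f_1,\dots,f_N$ be an orthonormal eigenbasis of $\Gamma$, and put $m_j=|\wt{\mc L}f_j|^2$. Then $\sum_jm_j=\sum_x|\wt{\mc L}e_x|^2\le9Nw^2$. Jensen's inequality for the spectral measure of $f_j$ shows that the $j$-th eigenvalue of $\Gamma$ is at least $(\nu^2+m_j)^{-1}$. The function $m\mapsto\log(1+a^2/(\nu^2+m))$ is convex and decreasing, so
\[
\log\det(I+a^2\Gamma)\ge N\log\frac{\nu^2+a^2+9w^2}{\nu^2+9w^2}.
\]
Summing over $\nu>0$ by means of Eq.~\eqref{eqn:product}, we find
\begin{equation}\label{eqn:Lbound}
\frac LN\ge4\log\frac{\cosh\big(\frac\beta2\sqrt{a^2+9w^2}\big)}{\cosh(3\beta w/2)}\ge4\log\cosh y-6\beta w .
\end{equation}
Together these estimates give $\Phiex/N\ge3\log\cosh y-2y-8\beta w$. The theorem follows from $\log\cosh y\ge y-\log2$.
\end{proof}

\subsection{Attractive interaction at any density}

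\begin{theorem}\label{thm:attractive}
In class (A), let $q=\min(\alpha,1-\alpha)$ and $\theta=(w+1/\beta)/q$. Then
\[
\frac{\Phiex}{\beta N}\ge|U|q^2-20\,\theta .
\]
\end{theorem}
\begin{proof}
Put $s=1-2\alpha$, so that $1-|s|=2q$ and $4\gamma^2=1-s^2$. For a suitable real $\mu$,
\[
H=H(\mu)-\tfrac12Nas^2,\qquad
H(\mu):=H_{\mr{at}}+H_{\mr{hop}}-\mu\sum_x(n_{x\up}+n_{x\dn}-1),
\]
where $H_{\mr{at}}=-2a\sum_x(n_{x\up}-\frac12)(n_{x\dn}-\frac12)$.

We first bound $\mu$. The function $p(\mu')=(\beta N)^{-1}\log\Tr\,e^{-\beta H(\mu')}$ is convex, and $p'(\mu)=-s$. The norm of $H_{\mr{hop}}$ is the trace norm of the hopping matrix, which is at most $Nw$. Testing with the empty and the full state for the lower bound, we get
\begin{equation}\label{eqn:pressure}
\tfrac12a+|\mu'|\le p(\mu')\le\tfrac12a+|\mu'|+w+\beta^{-1}\log4 .
\end{equation}
Convexity gives $p(0)\ge p(\mu)-|\mu s|$. Hence $2q|\mu|\le w+\beta^{-1}\log4$, and $|\mu|\le\theta$. Since $w\le\theta/2$, Eq.~\eqref{eqn:pressure} also gives
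\begin{equation}\label{eqn:ZboundA}
\frac1{\beta N}\log\frac Z{4^N}\le\tfrac12a(1+s^2)+\tfrac32\theta .
\end{equation}

Next let $\ell(\omega)=\log\cosh(\beta\omega/2)$. Because $\Lambda=V$, we have $\det G(\nu)^{-1}=\det(i\nu-\mc L)/\det(i\nu-\wt{\mc L})$. Eq.~\eqref{eqn:product} then gives
\[
L=2\,\Tr\,\ell(\mc L)-2\,\Tr\,\ell(\wt{\mc L}).
\]
Let $\mc W$ be the span of all the $c_x$ and $e_x$. The commutator with $H_{\mr{at}}$ preserves $\mc W$ and acts on each pair $(c_x,e_x)$ by the matrix
\[
a\begin{pmatrix}s&-2\gamma\\-2\gamma&-s\end{pmatrix},
\]
whose eigenvalues are $\pm a$. Let $\mc L_0$ be the direct sum of this action on $\mc W$ and the compression of $\mc L$ to $\mc W^\perp$. If $\mc L$ is replaced by $\mc L_0$ in both terms of $L$, the contributions of $\mc W^\perp$ cancel, and what remains is $2N(2\ell(a)-\ell(as))$.

The difference $\mc L-\mc L_0$ is self-adjoint, and its compression to $\mc W^\perp$ vanishes. Its trace norm is therefore at most twice that of its restriction to $\mc W$. By Lemma~\ref{lem:commutator} and $\gamma\ge q$, it is at most
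\[
2N\big(w+(1+\gamma^{-1})w+2|\mu|\big)\le8N\theta .
\]
The same bound holds after compression by $Q$. Since $|\ell'|\le\beta/2$, the replacement changes each of the two traces by at most $4\beta N\theta$. Thus
\begin{equation}\label{eqn:LboundA}
\frac L{\beta N}\ge\frac{4\ell(a)-2\ell(as)}\beta-16\theta\ge2a-a|s|-\tfrac32\theta-16\theta ,
\end{equation}
where we used $4\beta^{-1}\log2\le\frac32\theta$. Finally, $2E_{\mr{int}}/N\ge-a(1-s^2)$. Inserting these three bounds into Eq.~\eqref{eqn:formula}, we obtain
\[
\frac{\Phiex}{\beta N}\ge\tfrac12a(1-|s|)^2-19\,\theta=|U|q^2-19\,\theta .
\]
\end{proof}

\section{Failure of the bold diagrammatic expansion}\label{sec:failure}

\begin{theorem}\label{thm:main}
Let $G$ and $\Sigma$ be the exact Green's function and self-energy of a model of class (H) or (A) with $\Phiex>0$. This condition holds in each of the following cases:
\begin{enumerate}
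\item class (H) with $|U|>32w+9/\beta$;
\item the half-filled Hubbard atom with $\beta|U|\ge7.3$;
\item class (A) with $|U|>20\,(w+1/\beta)/\min(\alpha,1-\alpha)^3$.
\end{enumerate}
Then the bold series $\sum_kU^k\Sigma^{(k)}[G]$ is not summable to $\Sigma$. More precisely, either $\sum_k\lambda^kU^k\Sigma^{(k)}[G]$ is not continuable, or its continuation satisfies
\[
\liminf_{\lambda\up1}\norm{S(\lambda)-\Sigma}_\infty>0 .
\]
\end{theorem}
\begin{proof}
We have $\Phiex>0$ in the first case by Theorem~\ref{thm:half}, since $12\log2<9$. The second case is section~\ref{sec:atom}, and the third is Theorem~\ref{thm:attractive}. Now $\Sigma\in\mc U$. If $S(\lambda_j)\to\Sigma$ along a sequence $\lambda_j\up1$, then Theorem~\ref{thm:sign} gives $\Phiex=-\log\mc D(\Sigma,U)\le0$, a contradiction.
\end{proof}

\begin{remark}
Suppose that the series is summable to some $S_*\in\mc U$, as the computations of~\cite{KFG} suggest. By Theorem~\ref{thm:sign}, $g_{S_*}\ne G^0$ is then a second bare propagator with the same interacting Green's function. The error is macroscopic. In the first case of Theorem~\ref{thm:main}, the value of the LW functional at $S_*$ lies below the exact one by at least $N(\beta|U|/4-8\beta w-3\log2)$.
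\end{remark}

\subsection{Comparison with the bare series}

\begin{proposition}\label{prop:bare}
For every model of class (H) or (A), the bare series for the self-energy is summable to $\Sigma$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:positive}, $M(\lambda)=\mc M(G^0,\lambda U)/\mc Z(G^0,\lambda U)$ is holomorphic near $[0,1]$. For $\lambda\in[0,1]$, the sequence $(I+G^0M(\lambda))G^0$ is the Green's function of a Hamiltonian. Hence $I+G^0M(\lambda)$ is invertible at every frequency, and it tends to $I$ as $|\nu|\to\infty$. The self-energy at coupling $\lambda U$ equals $M(\lambda)(I+G^0M(\lambda))^{-1}$, so it is holomorphic near $[0,1]$ with values in $\mc X$. Its Taylor series at $0$ is the bare series.
\end{proof}

\subsection{Continuous baths and dynamical mean-field theory}

Let $\rho$ be a finite, positive, even measure on $\RR$, with total mass $w^2$. The symmetric Anderson model with bath $\rho$ has $N=1$, $\alpha=\frac12$, and
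\[
G^0(\nu)=\Big(i\nu-\int\frac{\ud\rho(\omega)}{i\nu-\omega}\Big)^{-1},\qquad G=\mc G(G^0,U).
\]

\begin{corollary}\label{cor:bath}
If $|U|>32w+9/\beta$, the conclusion of Theorem~\ref{thm:main} holds for this model.
\end{corollary}
\begin{proof}
Approximate $\rho$ weakly by finitely supported even measures $\rho_j$ of the same mass. Each comes from a model of class (H). A pair of levels $\pm\omega$ is realized by two bath sites joined by a hopping $\omega$, one of which is attached to the impurity, and a level at $0$ by a single bath site.

By dominated convergence $G_j^0\to G^0$ in $\mc A$. Since $\mc Z\ge1$, also $G_j\to G$ in $\mc A$. Eq.~\eqref{eqn:feshbach} gives $|\Sigma_j(\nu)|\le U^2/(4|\nu|)$. Hence $G_j(\nu)^{-1}$ is bounded in $j$ for each $\nu$, so $G(\nu)\ne0$, and $\Sigma_j\to\Sigma$ in $\mc X$. The values $\Phiex$ therefore converge, and the bound of Theorem~\ref{thm:half} passes to the limit. Theorem~\ref{thm:sign} applies to $G$ as it stands.
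\end{proof}

In dynamical mean-field theory on the Bethe lattice with rescaled hopping $t_*$, the self-consistent bath has mass $t_*^2$~\cite{GKKR}. Thus, for $|U|>32t_*+9/\beta$, the self-energy of a paramagnetic, particle-hole symmetric solution is not the sum of its local skeleton diagrams.

\subsection{Self-consistent schemes}

In practice $G$ is unknown, and one solves the truncated equations
\[
G_n^{-1}=(G^0)^{-1}-\sum_{k=1}^nU^k\Sigma^{(k)}[G_n]
\]
for increasing $n$. It was argued in~\cite{KFG} that failure of the series at the exact $G$ also defeats this procedure. The following version assumes that the tails of the sums are controlled uniformly in $n$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $G_n\to G_\infty$ in $\mc A$ and that $\norm{U^k\Sigma^{(k)}[G_n]}_\infty\le b_k$ for $k\le n$, where $\sum_kb_k<\infty$. Then $G_\infty\ne G$.
\end{corollary}
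\begin{proof}
Each $\Sigma^{(k)}$ is continuous at $G$. If $G_\infty=G$, dominated convergence shows that $\sum_kU^k\Sigma^{(k)}[G]$ converges in $\mc X$ to $(G^0)^{-1}-G^{-1}=\Sigma$. This contradicts Theorem~\ref{thm:main} and Remark~\ref{rem:methods}.
\end{proof}

\section{An explicit example}\label{sec:dimer}

The criterion $\Phiex>0$ can hold at much weaker coupling than Eq.~\eqref{eqn:threshold} requires. Consider the half-filled Hubbard dimer with hopping $t>0$, and let $a=|U|/2$ and $R=\sqrt{a^2+4t^2}$. The ground state is non-degenerate, with energy $-R$ and interaction energy $-a^2/R$. In the bonding and antibonding channels, its inverse Green's function is
\[
i\nu\pm t-\frac{a^2}{i\nu\mp3t}.
\]
As a function of $i\nu$, $\det G$ therefore has poles at $\pm R\pm t$ and zeros at $\pm3t$. Thermal corrections are exponentially small as $\beta\to\infty$, so Eqs.~\eqref{eqn:product} and~\eqref{eqn:formula} give
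\[
\lim_{\beta\to\infty}\frac{\Phiex}{\beta N}=-\frac R2+(2R-3t)-\frac{a^2}R=\frac{(R-2t)(R-4t)}{2R}.
\]
For small $U$ this reduces to the second-order value $-U^2/(32t)$. It is positive as soon as $|U|>4\sqrt3\,t\approx6.93\,t$. By Theorem~\ref{thm:main}, the bold series fails at each such coupling for all sufficiently low temperatures.

More generally, Eq.~\eqref{eqn:formula} involves only the free energy, the double occupancy, and the Matsubara Green's function. In both of our classes these quantities can be estimated by Monte Carlo methods without a sign problem, so the criterion can be tested without evaluating any diagram.

\appendix

\section{Proof of Lemma~\ref{lem:entire} (Determinant bound)}\label{sec:appDet}

\begin{proof}
Write $K_g=K^\circ+K_r$, where $(K_r)_{jk}=\hat r_{x_jx_k}(\tau_j-\tau_k)$.

Consider a minor of $K^\circ$ with row set $\mc I$ and column set $\mc J$. Apply Wick's theorem to the normalized trace on the Fock space of one spin species. Up to sign, the minor is the normalized trace of a time-ordered product. This product contains $c_{x_j}$ for $j\in\mc I\setminus\mc J$, $c^\dagger_{x_j}$ for $j\in\mc J\setminus\mc I$, and $n_{x_j}-\alpha$ for $j\in\mc I\cap\mc J$. Each factor has norm at most $1$, so every minor of $K^\circ$ has modulus at most $1$.

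Let $\delta_x$ denote the standard basis of $\CC^\Lambda$. The entry $(K_r)_{jk}$ is the $\ell^2$ inner product of the two sequences
\[
\big(\beta^{-1/2}\norm{r(\nu)}^{1/2}e^{i\nu\tau_j}\delta_{x_j}\big)_\nu,\qquad
\big(\beta^{-1/2}\norm{r(\nu)}^{-1/2}e^{i\nu\tau_k}\,r(\nu)\delta_{x_k}\big)_\nu ,
\]
where frequencies with $r(\nu)=0$ are omitted. Both have norm at most $\norm r_1^{1/2}$. By Gram's inequality, a minor of $K_r$ of size $p$ has modulus at most $\norm r_1^p$.

The determinant of a sum of two matrices is a signed sum of products of complementary minors. Hence a minor of $K_g$ of size $p$ has modulus at most
\[
\sum_{j=0}^p\binom pj^2\norm r_1^j\le\big(1+\norm r_1^{1/2}\big)^{2p}.
\]
Each term of Eq.~\eqref{eqn:calZ} is a continuous polynomial in $(r,u)$, and this bound shows that the series converges uniformly on bounded sets. Thus $\mc Z$ is holomorphic.

Finally, if $r_2$ is supported on $m$ frequencies, then $K_{r_2}$ has rank at most $mN$, so its larger minors vanish. Expanding $\det\big((K^\circ+K_{r_1})+K_{r_2}\big)$ in the same way gives
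\[
|\det K_g|\le4^n\big(1+\norm{r_1}_1^{1/2}\big)^{2n}\max(1,\norm{r_2}_1)^{mN}.
\]
Substitution into Eq.~\eqref{eqn:calZ} proves Eq.~\eqref{eqn:growth}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Eder}
{\sc R.~Eder}, {\em Comment on ``Non-existence of the Luttinger-Ward functional and misleading convergence of skeleton diagrammatic series for Hubbard-like models''}, arXiv:1407.6599 (2014).

\bibitem{GKKR}
{\sc A.~Georges, G.~Kotliar, W.~Krauth, and M.~J. Rozenberg}, {\em Dynamical mean-field theory of strongly correlated fermion systems and the limit of infinite dimensions}, Rev. Mod. Phys., 68 (1996), p.~13.

\bibitem{Gievers}
{\sc M.~Gievers, H.~E{\ss}l, S.~Rohshap, A.~Kauch, and A.~Toschi}, {\em Instabilities in self-consistent diagrammatic approaches and how to cure them}, arXiv:2609.11405 (2026).

\bibitem{Gunnarsson}
{\sc O.~Gunnarsson, G.~Rohringer, T.~Sch\"afer, G.~Sangiovanni, and A.~Toschi}, {\em Breakdown of traditional many-body theories for correlated electrons}, Phys. Rev. Lett., 119 (2017), p.~056402.

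\bibitem{Hirsch}
{\sc J.~E. Hirsch}, {\em Two-dimensional Hubbard model: Numerical simulation study}, Phys. Rev. B, 31 (1985), p.~4403.

\bibitem{HK}
{\sc W.~Hofstetter and S.~Kehrein}, {\em Symmetric Anderson impurity model with a narrow band}, Phys. Rev. B, 59 (1999), p.~R12732.

\bibitem{KFG}
{\sc E.~Kozik, M.~Ferrero, and A.~Georges}, {\em Nonexistence of the Luttinger-Ward functional and misleading convergence of skeleton diagrammatic series for Hubbard-like models}, Phys. Rev. Lett., 114 (2015), p.~156402.

\bibitem{LL1}
{\sc L.~Lin and M.~Lindsey}, {\em Bold Feynman diagrams and the Luttinger-Ward formalism via Gibbs measures. Part I: Perturbative approach}, arXiv:1809.02900 (2018).

\bibitem{LL2}
{\sc L.~Lin and M.~Lindsey}, {\em Bold Feynman diagrams and the Luttinger-Ward formalism via Gibbs measures. Part II: Non-perturbative analysis}, arXiv:1809.02901 (2018).

\bibitem{LW}
{\sc J.~M. Luttinger and J.~C. Ward}, {\em Ground-state energy of a many-fermion system. II}, Phys. Rev., 118 (1960), p.~1417.

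\bibitem{PS}
{\sc W.~de~Siqueira Pedra and M.~Salmhofer}, {\em Determinant bounds and the Matsubara UV problem of many-fermion systems}, Commun. Math. Phys., 282 (2008), pp.~797--818.

\bibitem{Potthoff}
{\sc M.~Potthoff}, {\em Non-perturbative construction of the Luttinger-Ward functional}, Condens. Matter Phys., 9 (2006), pp.~557--567.

\bibitem{RW}
{\sc R.~Rossi and F.~Werner}, {\em Skeleton series and multivaluedness of the self-energy functional in zero space-time dimensions}, J. Phys. A, 48 (2015), p.~485202.

\bibitem{RWPS}
{\sc R.~Rossi, F.~Werner, N.~Prokof'ev, and B.~Svistunov}, {\em Shifted-action expansion and applicability of dressed diagrammatic schemes}, Phys. Rev. B, 93 (2016), p.~161102.

\bibitem{RSL}
{\sc A.~N. Rubtsov, V.~V. Savkin, and A.~I. Lichtenstein}, {\em Continuous-time quantum Monte Carlo method for fermions}, Phys. Rev. B, 72 (2005), p.~035122.

\bibitem{Schaefer}
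{\sc T.~Sch\"afer, G.~Rohringer, O.~Gunnarsson, S.~Ciuchi, G.~Sangiovanni, and A.~Toschi}, {\em Divergent precursors of the Mott-Hubbard transition at the two-particle level}, Phys. Rev. Lett., 110 (2013), p.~246405.

\bibitem{Stan}
{\sc A.~Stan, P.~Romaniello, S.~Rigamonti, L.~Reining, and J.~A. Berger}, {\em Unphysical and physical solutions in many-body theories: from weak to strong correlation}, New J. Phys., 17 (2015), p.~093045.

\bibitem{Tarantino}
{\sc W.~Tarantino, P.~Romaniello, J.~A. Berger, and L.~Reining}, {\em Self-consistent Dyson equation and self-energy functionals: An analysis and illustration on the example of the Hubbard atom}, Phys. Rev. B, 96 (2017), p.~045124.

\bibitem{VanHoucke}
{\sc K.~Van~Houcke, E.~Kozik, R.~Rossi, Y.~Deng, and F.~Werner}, {\em Physical and unphysical regimes of self-consistent many-body perturbation theory}, arXiv:2102.04508 (2021).

\end{thebibliography}

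\end{document}
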